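\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newenvironment{cproof}{\noindent\emph{Proof of Claim.}}{\hspace{2mm}\rule{2mm}{2mm}\medskip}

\newcommand{\cls}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\PP}{\cls{P}}
\newcommand{\NC}{\cls{NC}}
\newcommand{\AC}{\cls{AC}}
\newcommand{\NL}{\cls{NL}}
\newcommand{\LOGCFL}{\cls{LOGCFL}}
\newcommand{\IPC}{\ensuremath{\mathrm{IPC}}}
\newcommand{\mc}[1]{\ensuremath{#1\text{-\textsc{KMc}}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\Up}{\mathord{\Uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\sd}{\mathbin{\triangle}}
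\newcommand{\eq}{\leftrightarrow}
\newcommand{\off}{\mathsf{off}}

\title{Which intuitionistic connectives make model checking hard?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every intuitionistic formula can serve as a connective, and every finite set $B$ of such connectives generates a fragment of intuitionistic propositional logic.
We classify the model checking problem over Kripke models for all these fragments that contain conjunction.
The problem is in $\AC^2$ if $B$ has one of three properties, which we call stationary, conjunctive, and disjunctive. In all other cases it is \PP-complete.
The three properties are decidable.
For connectives that are defined without $\bot$ we obtain a trichotomy: model checking is in $\NC^1$, $\AC^1$-complete, or \PP-complete.
The borderline does not follow expressive power.
The sets $\{\wedge,\to\}$ and $\{\wedge,\eq\}$ define each other, but model checking is \PP-complete for the first and $\AC^1$-complete for the second.
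\end{abstract}

\section{Introduction}

Intuitionistic propositional logic \IPC{} is interpreted in Kripke models, where a formula is true on an upward closed set of states of a partial order.
Its validity problem is \cls{PSPACE}-complete~\cite{Sta79}.
Its model checking problem asks whether a given formula is true at a given state of a given finite model, and is in \PP~\cite{FL79}.
Mundhenk and Wei\ss~\cite{MW12} asked which ingredients of the logic are responsible for the hardness of model checking.
They proved that the problem is \PP-complete already if implication is the only connective, and also if all connectives but only two variables are allowed.
With one variable it is $\AC^1$-complete~\cite{MW11}.
This settles the role of the number of variables in \IPC. For the connectives it leaves open whether implication is the only source of hardness, and what the general rule is.

In classical logic, questions of this kind have complete answers.
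One admits an arbitrary finite set of Boolean functions as connectives and goes through Post's lattice, as Lewis did for satisfiability~\cite{Lew79} and Schnoor did for formula evaluation~\cite{Sch10}.
Many classifications for modal and temporal logics combine Boolean connectives with a selection of standard operators; for model checking see for example~\cite{BMM11}.
The more general setting, in which every formula of the logic may be used as a connective, goes back to Kuznetsov and Ra\c{t}\v{a}.
According to the recent survey~\cite{BCGM26}, many results in that setting are negative or confined to locally tabular logics.
Post's lattice is not available for \IPC, which has infinitely many inequivalent connectives in a single argument.

We prove a dichotomy in this general setting.
Let $B$ be any finite set of intuitionistic connectives that contains $\wedge$.
Then model checking for formulas built from $B$ is in $\AC^2$ or \PP-complete, and one can decide from $B$ which case applies (Theorem~\ref{thm:main}).
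If the connectives are defined without $\bot$, the problem is in $\NC^1$, $\AC^1$-complete, or \PP-complete (Theorem~\ref{thm:tri}).
We know of no earlier classification of this kind for \IPC.

The classification shows that being able to define implication does not make a fragment hard.
Since $x\to y$ is equivalent to $x\eq(x\wedge y)$, the set $\{\wedge,\eq,\neg\}$ defines implication, and yet its model checking problem is $\AC^1$-complete.
The same holds for equivalence alone.
Adding $\vee$ to $\{\wedge,\eq\}$ makes the problem \PP-complete.
A dependence on the chosen basis was observed before for LTL path checking, where exclusive or causes \PP-hardness~\cite{BO14}.

Our proofs store a bit as the truth value of a formula at a state whose proper successors all satisfy the formula.
A connective may be able to negate such a bit, to move it to a lower state while erasing it at its old place, or to combine two bits.
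A stationary connective cannot move bits, a conjunctive one cannot compute an OR, and a disjunctive one cannot compute an AND.
We turn each violation of these properties into a finite gadget and show how to compose the gadgets.
As in~\cite{MW12}, we add more edges than transitivity requires, so that the reduction works in logarithmic space.
Each of the three properties has its own parallel algorithm.
The one for disjunctive connectives uses Pitts' uniform interpolation theorem~\cite{Pit92}.

Section~\ref{sec:prelim} fixes the notation and introduces the three properties.
Section~\ref{sec:lower} contains the lower bounds and Section~\ref{sec:upper} the upper bounds.
In Section~\ref{sec:concl} we combine them, and we show that the criterion fails if conjunction is absent.
Figure~\ref{fig:results} lists examples.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Kripke Models.}
A \emph{frame} is a finite nonempty partial order $(P,\le)$, and its elements are \emph{states}.
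(A preorder is turned into a frame in logarithmic space by identifying equivalent states.)
We say that $v$ \emph{sees} $u$ if $v\le u$.
Let $\up v=\{u\mid v\le u\}$ and $\Up v=\up v\setminus\{v\}$, and let $\dn U$ be the set of states that see a member of $U$.
We write $\dn u$ for $\dn\{u\}$.
A state $v$ is an \emph{end state} if $\Up v=\emptyset$, and \emph{inner} otherwise.
An \emph{upset} is an upward closed set of states.

A \emph{model} assigns an upset to each variable.
The upset $\sem{\varphi}$ of the states where $\varphi$ is true is defined by reading $\bot,\wedge,\vee$ as $\emptyset,\cap,\cup$, and by
\[ \sem{\varphi\to\psi}=\{v\mid \up v\cap\sem{\varphi}\subseteq\sem{\psi}\}. \]
The connectives $\neg$ and $\eq$ are the usual abbreviations.
A \emph{p-morphism} is a map $\pi$ between frames with $\pi(\up v)=\up\pi(v)$ for all $v$.
We use the following standard facts (see~\cite{CZ97}).
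\begin{itemize}
\item \emph{Locality.} Truth at $v$ depends only on the submodel $\up v$. At end states it is classical.
\item \emph{Pullback.} If the values of the variables are pulled back along a p-morphism $\pi$, then the value of $\varphi$ becomes $\pi^{-1}\sem{\varphi}$.
\item If $\bot$ does not occur in $\varphi$, then adding a greatest state at which all variables are true does not change the truth of $\varphi$ at the old states.
\end{itemize}
The \emph{front} of an upset $x$ is
\[ \partial x=\{v\text{ inner}\mid v\notin x,\ \Up v\subseteq x\}. \]
We write $x\approx x'$ if $x$ and $x'$ contain the same end states, and $\hat x$ for the largest upset with $\hat x\approx x$.
Then $x=\hat x\setminus\dn\partial x$.
The symmetric difference is denoted by $\sd$.

\subsection*{Fragments and Model Checking Problems.}
A \emph{connective} is a formula $f(x_1,\dots,x_k)$ over $\bot,\wedge,\vee,\to$.
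It is \emph{positive} if $\bot$ does not occur in it.
For a finite set $B$ of connectives, a \emph{$B$-formula} is a variable or a term $f(\varphi_1,\dots,\varphi_k)$ with $f\in B$ and $B$-formulas $\varphi_j$.
Each argument is written once, no matter how often $x_j$ occurs in $f$.
The size $|\varphi|$ is the number of nodes of the term.

\begin{center}
\begin{tabular}{ll}
\textsl{Problem:} & \mc{B}\\
\textsl{Input:} & a $B$-formula $\varphi$, a model with its order given as a matrix, and a state $s$\\
\textsl{Question:} & Is $s\in\sem{\varphi}$?
\end{tabular}
\end{center}

\noindent
Bottom-up evaluation shows that \mc{B} is in \PP.
The values of all subformulas at all end states can be computed in logarithmic space~\cite{Lyn77}.
Hence the sets $\widehat{\sem{\psi}}$ are available to all our algorithms.

\subsection*{Complexity.}
Circuit classes are logspace uniform, and hardness refers to logspace many-one reductions.
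We have
\[ \NC^1\subseteq\cls{L}\subseteq\NL\subseteq\LOGCFL\subseteq\AC^1\subseteq\AC^2\subseteq\PP. \]
\LOGCFL{} consists of the sets accepted by alternating logspace machines with accepting trees of polynomial size~\cite{Ruz80}, and it is closed under complement~\cite{BCD89}.

A circuit is \emph{layered} if each gate takes its inputs from the preceding layer.
Evaluating layered circuits of binary NAND gates is \PP-complete: apply De Morgan's laws to synchronous alternating monotone circuits~\cite{GHR95}.
With unbounded fan-in and logarithmic depth the problem is $\AC^1$-hard.
Both statements also hold for NOR gates.

\subsection*{Three Properties of Connectives.}
A \emph{slot} is a connective $f$ together with an argument position $i$.
If we choose a frame and upsets $c_j$ for $j\ne i$, the \emph{parameters}, we obtain an \emph{operator} of this slot,
\[ F(x)=f(c_1,\dots,c_{i-1},x,c_{i+1},\dots,c_k). \]
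Given $F$ and $x$, the \emph{type} of an end state is the tuple of the truth values of the $k$ arguments at this state.
Upsets $x\approx x'$ are \emph{linked} if there is a type $\tau$ such that every state in $x\sd x'$ sees an end state of type $\tau$.

\begin{defi}\label{def:props}
Each of the following conditions is required for all operators $F$ of the slot, on all frames. A slot is
\begin{itemize}
\item \emph{monotone} if $F(x)\subseteq F(x')$ whenever $x\subseteq x'$ and $x\approx x'$;
\item \emph{stationary} if, for $x\approx x'$, every maximal element of $F(x)\sd F(x')$ is a maximal element of $x\sd x'$;
\item \emph{conjunctive} if $F(x\cap x')=F(x)\cap F(x')$ for linked $x,x'$;
\item \emph{disjunctive} if it is monotone and
\begin{align}
\partial F(x)\cap\partial F(x')&\subseteq\partial F(x\cup x') &&\text{for linked } x,x', \tag{D1}\\
\partial F(x)\cap F(x')&\subseteq F\bigl(x\cup(x'\cap\partial x)\bigr) &&\text{for linked } x\subseteq x'. \tag{D2}
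\end{align}
\end{itemize}
A set $B$ has one of these properties if all slots of all its connectives have it.
\end{defi}

If $x\subseteq x'$ and $x\approx x'$, we can pass from $x$ to $x'$ by adding one front state at a time, and consecutive upsets on the way are linked.
Hence conjunctive slots are monotone.
For positive connectives the requirement $x\approx x'$ can be dropped from the first two properties, since we may add a greatest state.

\begin{exa}\label{ex:basic}
Let $v<u<m$ be a chain with three states.
\begin{enumerate}
\item Conjunction has all four properties. So has every slot in which $x\approx x'$ implies $F(x)=F(x')$, for instance the slot of $\neg$.
\item Equivalence is stationary. Indeed, if $w$ is maximal in $(x\eq c)\sd(x'\eq c)$, then both sets contain $\Up w$. So $x$, $c$, and $x'$ agree on $\Up w$, and $w\in x\sd x'$ by locality. Equivalence is not monotone: on the chain take $c=x=\{m\}$ and $x'=\{u,m\}$.
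\item The connectives $x\vee y$ and $\neg y\to x$ are conjunctive. On the chain take $c=\{u,m\}$, $x=\{m\}$, and $x'=\{v,u,m\}$. These upsets show that $x\vee c$ is neither stationary nor disjunctive, and that $x\to c$ is neither stationary nor monotone.
\item With $d=\neg a\vee\neg b$ and $d'=\neg a'\vee\neg b'$, the connective $((x\to d)\to d')\wedge(d\to x)$ in the arguments $x,a,b,a',b'$ is disjunctive, but neither stationary nor conjunctive (Appendix~\ref{app:example}).
\end{enumerate}
Thus each of the properties stationary, conjunctive, and disjunctive can hold without the other two.
\end{exa}

\begin{lem}\label{lem:decide}
It is decidable which properties of Definition~\ref{def:props} a given slot has.
\end{lem}

\begin{proof}
Interpret a modal operator $\Box$ by the strict order $<$, and let $\boxdot\alpha=\alpha\wedge\Box\alpha$.
Intuitionistic implication becomes $\boxdot(\alpha\to\beta)$.
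End states are described by $\Box\bot$, and $\partial x$ by $\neg x\wedge\Box x\wedge\Diamond\top$.
A violation of one of the conditions occurs at some state $v$, and by locality we may restrict the frame to $\up v$.
At $v$, the formula $\boxdot(x\to\Box x)$ says that $x$ is an upset, and $\boxdot(\Box\bot\to(x\eq x'))$ says that $x\approx x'$.
For being linked we add the disjunction, over the finitely many types $\tau$, of $\boxdot(\neg(x\eq x')\to\Diamond(\Box\bot\wedge\tau))$.
Finally, $v$ is maximal in a set $\alpha$ if it satisfies $\alpha\wedge\Box\neg\alpha$.
Hence a property fails if and only if a computable modal formula is satisfiable on a finite strict partial order.
This is satisfiability in provability logic, which is decidable~\cite{CZ97}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We first extract gadgets from violations of the properties.
Then we compose them to simulate circuits, which gives \PP-hardness and, for circuits of logarithmic depth, $\AC^1$-hardness.

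\subsection{Gadgets}

\begin{defi}
A \emph{gadget} of arity $n$ for a slot consists of a frame $Q$ with a least state $r$, its \emph{root}, an end state $m\neq r$, an operator $F$ of the slot on $Q$, a set of \emph{admissible} inputs $a\in\{0,1\}^n$, and a labelling $\lambda$.
Each label is the symbol $\off$ or a subset of $\{1,\dots,n\}$. For an input $a$ let
\[ x_a=\{q\in Q\mid \lambda(q)\ne\off\text{ and } a_j=1\text{ for all }j\in\lambda(q)\}. \]
We require the following.
\begin{enumerate}
\item[(G1)] If $p\le q$ and $\lambda(p)\neq\off$, then $\lambda(q)\ne\off$ and $\lambda(q)\subseteq\lambda(p)$. So $x_a$ is an upset.
\item[(G2)] $\lambda(m)=\emptyset$, and for every $j\in\lambda(p)$ there is $q$ with $p\le q<m$ and $\lambda(q)=\{j\}$.
\item[(G3)] $\Up r\subseteq F(x_a)$ for every admissible $a$.
\end{enumerate}
The \emph{output} on $a$ is $1$ if $r\in F(x_a)$, and $0$ otherwise.
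Unless stated otherwise, all inputs are admissible.
The gadget is \emph{simple} if no label has more than one element, and \emph{joining} if $\lambda(r)$ is $\off$ or has at least two elements.
It is \emph{restoring} if $n=1$, exactly one input $b$ has output $1$, and $r\notin x_b$.
\end{defi}

\begin{lem}\label{lem:gadgets}
\leavevmode
\begin{enumerate}
\item A slot that is not monotone has a restoring gadget for NOT.
\item For a slot that is not stationary, one of the functions AND, OR, NAND, NOR has joining gadgets of all arities $n\ge2$. They can be constructed from $1^n$ in logarithmic space.
\item A monotone slot that is not conjunctive has a simple gadget for binary OR and a restoring gadget for the identity.
\item A monotone slot that is not disjunctive has a joining gadget for binary AND, in which all inputs except possibly $(0,0)$ are admissible.
\end{enumerate}
\end{lem}

\begin{proof}
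In all constructions, states whose label is not mentioned get the label $\off$.

(1) There are $F$, $x$, and $u\in\partial x$ with $F(x)\not\subseteq F(x\cup\{u\})$.
Let $r$ be maximal in $F(x)\setminus F(x\cup\{u\})$.
Then both sets contain $\Up r$, and $r\le u$ by locality.
On the frame $\up r$, label the states of $x$ with $\emptyset$ and $u$ with $\{1\}$. Let $m$ be an end state above $u$.
This gadget computes NOT, and it is restoring because $r\notin x$.

(2) We first simplify the violation.

\begin{claim}\label{cl:principal}
There are $F$, an upset $y_1$, an inner state $u\in y_1$, and a state $r<u$ such that, for $y_0=y_1\setminus\dn u$, the state $r$ is maximal in $F(y_0)\sd F(y_1)$.
\end{claim}

\begin{cproof}
Choose $x\approx x'$ with $x\sd x'$ as small as possible such that some $v$ is maximal in $F(x)\sd F(x')$ but is not a maximal element of $x\sd x'$.
Both $F(x)$ and $F(x')$ contain $\Up v$.
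By locality $x\sd x'$ meets $\up v$, so it has a maximal element $u>v$. This state is inner, and we may assume $u\in x$.
Let $x''=x\setminus\dn u$.
Since $x''$ and $x'$ agree on $\up u$, we have $u\in F(x'')$.
By locality, $F(x)\sd F(x'')$ is therefore contained in $\dn u\setminus\{u\}$.
If this difference is nonempty, take $y_1=x$ and let $r$ be one of its maximal elements.
Otherwise $v$ is maximal in $F(x'')\sd F(x')$ and belongs to neither $x''$ nor $x'$.
As $x''\sd x'=(x\sd x')\setminus\dn u$, this contradicts the choice of $x$ and $x'$.
\end{cproof}

Let $m$ be an end state above $u$.
Take $n$ copies of $\Up r$, identify the copies of $m$, and put one root below all of them.
Pull the parameters back from $\up r$.
In the $j$-th copy, label the states of $y_0$ with $\emptyset$ and those of $y_1\setminus y_0$ with $\{j\}$.
The root is labelled $\{1,\dots,n\}$ if $r\in y_1$, and $\off$ otherwise.
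Conditions (G1) and (G2) are clear, and (G3) holds because $F(y_0)$ and $F(y_1)$ both contain $\Up r$.

On the inputs $0^n$ and $1^n$, the set $x_a$ is the pullback of $y_0$ and of $y_1$ respectively. So these two outputs differ, and they do not depend on $n$.
For any other input, identify all copies that have the same input bit.
This is a p-morphism onto the binary gadget, and it pulls $x_{(0,1)}$ back to $x_a$.
Hence all these inputs have the same output, and the function is AND, OR, NAND, or NOR.

For (3) and (4) we use the following normalization.
Let $x,x'$ be linked by the type $\tau$, and let them differ on $\up r$.
Restrict the frame to $\up r$, and identify all end states of type $\tau$ to one state $m$.
This is a p-morphism, the parameters and $x,x'$ are pullbacks along it, and fronts are preserved.
Afterwards every state of $x\sd x'$ lies strictly below $m$, and $m\in x\cap x'$.

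(3) By monotonicity there are linked $x,x'$ with $F(x\cap x')\subsetneq F(x)\cap F(x')$.
Let $r$ be maximal in the difference, so that $\Up r\subseteq F(x\cap x')$.
By locality, neither of $x,x'$ contains the other on $\up r$. In particular $r\notin x\cup x'$.
Normalize, and label
\begin{equation}\label{eq:labels}
x\cap x'\text{ with }\emptyset,\qquad x\setminus x'\text{ with }\{1\},\qquad x'\setminus x\text{ with }\{2\}.
\end{equation}
By monotonicity this gadget satisfies (G3) and computes OR.
Changing the label $\{2\}$ to $\off$ yields a restoring gadget for the identity.

(4) Suppose that (D1) fails at $r$.
Then $r\in F(x\cup x')$ by monotonicity. Again neither of $x,x'$ contains the other on $\up r$, so $r\notin x\cup x'$.
Normalize and use the labels~\eqref{eq:labels}.
The inputs $(1,0)$, $(0,1)$, $(1,1)$ give the upsets $x$, $x'$, $x\cup x'$. They satisfy (G3) and have the outputs $0,0,1$.

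Now suppose that (D2) fails at $r$, and let $x''=x\cup(x'\cap\partial x)$.
Then $r\notin x''$, since otherwise $x''$ and $x'$ would agree on $\up r$.
Normalize, and replace each state of $x'\cap\partial x$ by two incomparable copies with the same strict successors and predecessors.
Pull the parameters back.
Label these copies with $\{1\}$ and $\{2\}$, the states of $x$ with $\emptyset$, and those of $x'\setminus x''$ with $\{1,2\}$.
Every state of $x'\setminus x$ sees a state of $x'\cap\partial x$, which gives (G2).
The set $x_{(1,1)}$ is the pullback of $x'$, so its output is $1$.
Every other $x_a$ lies between the pullbacks of $x$ and $x''$.
By monotonicity it satisfies (G3) and has output $0$.
\end{proof}

\subsection{\PP-hard fragments}

A \emph{board} for a formula $\varphi$ is a model $M$ in which $\varphi$ is true everywhere, together with an end state $o$ and a list of wires.
A \emph{wire} is a pair $(U,V)$, where $U$ is an upset of $M$ that contains $o$, and $V$ is a set of variables that are true throughout $U$.
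Imagine a new state $w$ with $\Up w=U$ at which exactly the variables in $V$ are true.
The \emph{value} of the wire is the truth value of $\varphi$ at $w$.
The \emph{initial board} has the single state $o$, and its formula is a variable $p_0$ that is true at $o$. Its wires $(\{o\},\emptyset)$ and $(\{o\},\{p_0\})$ have the values $0$ and $1$.

The next lemma describes one \emph{stage} of our reductions.

\begin{lem}\label{lem:stage}
Let a board for $\varphi$ and a gadget of arity $n$ for the slot $(f,i)$ be given.
Let a nonempty list of \emph{gates} be given, that is, of $n$-tuples of wires whose values form admissible inputs.
Assume that
\begin{enumerate}
\item[(a)] the gadget is simple, or
\item[(b)] the gadget is joining, and the board results from a stage with a restoring gadget.
\end{enumerate}
Let $\varphi'=f(c_1,\dots,c_{i-1},\varphi\wedge d,c_{i+1},\dots,c_k)$ with new variables $c_j$ and $d$.
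Then there is a board for $\varphi'$ with one wire for each gate, whose value is the output of the gadget on that gate.
\end{lem}

\begin{proof}
Let $M$ be the model of the given board.
In case (b) we mark the objects of the preceding stage with the index $0$. That stage started from a board $M_0$ for $\varphi_0$, and its gadget has the frame $Q_0$ with the states $r_0$ and $m_0$ and the operator $F_0$.

\emph{The frame.}
For each gate $\gamma=((U_1,V_1),\dots,(U_n,V_n))$ add to $M$ a copy $\{p^\gamma\mid p\in Q\}$ of the frame of the gadget, and identify $m^\gamma$ with $o$.
Put all of $U_j$ above $p^\gamma$ whenever $p$ sees a state with the label $\{j\}$.
In case (b), also put all of $M_0$ above the root $r^\gamma$.
The result is a frame $N$ in which $M$ is an upset.
Let $\pi\colon N\to Q$ map $p^\gamma$ to $p$ and all of $M$ to $m$.
By (G2), $\pi$ is a p-morphism.

\emph{The valuation.}
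The variables $c_j$ get the pullbacks of the parameters along $\pi$, and $d$ gets the pullback of $\{q\mid\lambda(q)\ne\off\}$.
The old variables keep their values on $M$. The set of old variables that are true at $p^\gamma$ is
\begin{itemize}
\item empty, if $\lambda(p)=\off$;
\item the same as at $o$, if $\lambda(p)=\emptyset$;
\item $V_j$, if $\lambda(p)=\{j\}$;
\item $V^*$, if $|\lambda(p)|\geq2$. This occurs only in case (b), and $V^*$ is the set of parameter variables of the preceding stage that are true at $r_0$.
\end{itemize}
In case (b) the variables in $V^*$ belong to every $V_j$ and are true throughout $M$. With (G1) it follows that all variables denote upsets.

\begin{claim}\label{cl:feed}
Let $a$ be the tuple of the values of the wires of $\gamma$, and let $\lambda(p)\ne\off$. Then $\varphi$ is true at $p^\gamma$ if and only if $p\in x_a$.
\end{claim}

\begin{cproof}
If $\lambda(p)=\emptyset$, all states of $\up p^\gamma$ agree with $o$ on the old variables, so $\varphi$ is true at $p^\gamma$.

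If $\lambda(p)=\{j\}$, then $\up p^\gamma$ consists of $U_j$ and of states with the labels $\{j\}$ and $\emptyset$.
Map the states with label $\{j\}$ to the state $w$ in the definition of the value of $(U_j,V_j)$, map those with label $\emptyset$ to $o$, and fix $U_j$.
This is a p-morphism that respects the old variables. So $\varphi$ has the value $a_j$ at $p^\gamma$.

Let $|\lambda(p)|\ge2$.
If $a_j=0$ for some $j\in\lambda(p)$, then by (G2) the state $p^\gamma$ sees a state where $\varphi$ is false.
So assume $a_j=1$ for all $j\in\lambda(p)$.
All these wires come from gates of the preceding stage with the same input $b$, namely the one with output $1$.
Define $\rho\colon\up p^\gamma\to Q_0$ as follows.
On states of $M$ it is the map $\pi_0$ of the preceding stage. It sends the new states with label $\emptyset$ to $m_0$, and the new states with a nonempty label to $r_0$.
Every state of the last kind sees a whole set $U_j$, and $\pi_0(U_j)=\Up r_0$. Hence $\rho$ is a p-morphism.
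The parameter variables of the preceding stage are pullbacks along $\rho$.

Moreover, on $\up p^\gamma$ the formula $\varphi_0\wedge d_0$ has the value $\rho^{-1}(x_b)$, where $x_b$ refers to the restoring gadget.
On the sets $U_j$ with $j\in\lambda(p)$ and on $M_0$ this is known from the preceding stage.
At states with label $\emptyset$ the formula is true, as it is at $o$.
At states with a singleton label it has the same value as at a root of the preceding stage with input $b$, by the p-morphism of the second paragraph. So it is false there, because $r_0\notin x_b$.
At states with a larger label, $d_0$ is false.
Therefore $\varphi$ has the value $\rho^{-1}(F_0(x_b))$ on $\up p^\gamma$. Since $r_0\in F_0(x_b)$, it is true at $p^\gamma$.
\end{cproof}

By the claim, $\varphi\wedge d$ has the value $\pi^{-1}(x_a)$ on $M\cup\up r^\gamma$. Hence $\varphi'$ has the value $\pi^{-1}(F(x_a))$ there.
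By (G3), $\varphi'$ is true on $M$ and on $\Up r^\gamma$, and its value at $r^\gamma$ is the output of the gadget.
The new board is $N$ without the roots $r^\gamma$.
The wire for $\gamma$ consists of $\Up r^\gamma$ and the set of variables that are true at $r^\gamma$.
\end{proof}

\begin{thm}\label{thm:hard}
Let $\wedge\in B$. If $B$ is neither stationary nor conjunctive nor disjunctive, then \mc{B} is \PP-hard.
\end{thm}

\begin{proof}
We start from the initial board and simulate each layer of a layered circuit by at most three stages.
In the end we attach the state $w$ for the wire that carries the output of the circuit, and we ask whether the formula of the board is true at $w$.

\emph{Case 1: $B$ is not monotone.}
Apply the NOT gadget of Lemma~\ref{lem:gadgets}(1) to all wires, and then the binary gadget of Lemma~\ref{lem:gadgets}(2), as a stage of kind (b).
Together they compute one of AND, OR, NAND, NOR.
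If it is AND or OR, add another NOT stage.
So we can simulate layers of NAND gates or layers of NOR gates.

\emph{Case 2: $B$ is monotone.}
We simulate NAND circuits and keep two wires for each bit $a$, with the values $a$ and $\bar a=1-a$.
For a gate with inputs $a$ and $b$, a stage with the OR gadget of Lemma~\ref{lem:gadgets}(3) produces
\[ \bar a\vee\bar b,\qquad a\vee\bar a,\qquad a\vee a,\qquad \bar a\vee b. \]
A stage with the restoring identity gadget copies these values.
Then a stage of kind (b) applies the AND gadget of Lemma~\ref{lem:gadgets}(4) to the first two and to the last two of them.
Neither pair can be $(0,0)$, and the results are $\mathrm{NAND}(a,b)$ and its complement.

It remains to bound the space.
Each stage adds one connective, one conjunction, and one copy of a gadget per gate. So the instance has polynomial size.
Among any three consecutive stages one is of kind (b).
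If stage $t$ is of kind (b), then each of its wires contains all states that were created up to stage $t-2$.
The same holds for the wires of all later stages, because each of our gadgets has a state with a singleton label, so that each wire contains a wire of the preceding stage.
Hence every wire of any stage $t'$ contains all states that were created up to stage $t'-4$.
To decide whether one state sees another, it therefore suffices to follow the wires back through a bounded number of stages.

The value of a variable at a state can be read off the gadgets, unless the variable is older than the state and the state has a singleton label.
In that case it equals the value at a root of the preceding stage.
Since roots of joining gadgets do not have singleton labels, this recursion also ends after a bounded number of steps.
Thus the reduction works in logarithmic space.
\end{proof}

\subsection{$\AC^1$-hard fragments}

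A stationary connective cannot move a bit. The next proof shows that two copies of the same subformula can do so.
This doubles the size of the formula for each layer, which is affordable for circuits of logarithmic depth.

\begin{thm}\label{thm:ac1hard}
Let $B$ be a set of positive connectives with $\wedge\in B$. If $B$ is stationary and not monotone, then \mc{B} is $\AC^1$-hard.
\end{thm}

\begin{proof}
Let $f\in B$ have a slot that is not monotone.

\begin{claim}
The classical truth function of $f$ is not monotone.
\end{claim}

\begin{cproof}
A \emph{flip} consists of a frame with a least state $u$, a tuple $\bar x$ of upsets, and a position $i$ with $x_i=\Up u$, such that $u\in f(\bar x)$ and $u\notin f(\bar x')$. Here $\bar x'$ results from $\bar x$ by adding $u$ to $x_i$.
A flip exists, because in the proof of Lemma~\ref{lem:gadgets}(1) stationarity forces $r=u$.
Choose a flip with as few states as possible, and among those one with $\sum_j|x_j|$ as large as possible.

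Suppose that some $t>u$ is a maximal state outside some $x_j$.
We have $t\in f(\bar x)$. Adding $t$ to $x_j$ does not change this, since otherwise there would be a flip on $\up t$.
By stationarity, adding $t$ to $x_j$ does not change $f(\bar x)$ at all.
The same holds for $f(\bar x')$, as $\bar x$ and $\bar x'$ agree on $\up t$.
This contradicts the choice of $\bar x$.
Hence all $x_j$ contain $\Up u$.
As $f$ is positive, its value at $u$ is then the classical one, both for $\bar x$ and for $\bar x'$.
\end{cproof}

So classically $f(a)=1$ for some tuple $a$ with $a_i=0$, and the value becomes $0$ if $a_i$ is changed to $1$.
Let $g(x,c)$ result from $f$ by putting $x$ at position $i$, $c$ at the other positions where $a$ is $0$, and at the remaining positions a variable that we keep true everywhere.
Classically $g(0,0)=1$ and $g(1,0)=0$, and $g(1,1)=1$ by positivity.

Consider the chain $P=\{v<u\}$ and $A=\{u\}$.
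Then $g(\emptyset,\emptyset)=g(A,A)=P$ and $g(P,A)=A$.
If $u\in g(\emptyset,A)$, then $g(\emptyset,A)$ differs from $g(A,A)$ or from $g(P,A)$ exactly at $v$.
This contradicts stationarity, because $\emptyset$ differs from both $A$ and $P$ at $u$.
Hence $g(\emptyset,A)=\emptyset$.
The connective $h(x,c)=g(x,g(x,c))$ now satisfies $h(\emptyset,A)=P$ and $h(P,A)=A$. So its slot $x$ is not stationary.

Apply Case~1 of the proof of Theorem~\ref{thm:hard} to $B\cup\{h\}$ and to layered circuits of unbounded fan-in and logarithmic depth.
By repeating inputs we give all gates the same fan-in $n\geq2$, and we use the gadgets of arity $n$ from Lemma~\ref{lem:gadgets}(2).
The resulting formula has logarithmically many occurrences of $h$, each with a variable in all arguments but $x$.
Replacing $h$ by its definition gives a $B$-formula of polynomial size, and this can be done in logarithmic space.
\end{proof}

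For equivalence, conjunction is not needed. The following proof adapts the construction of~\cite{MW12} for implication.

\begin{thm}\label{thm:equiv}
\mc{\{\eq\}} is $\AC^1$-hard.
\end{thm}

\begin{proof}
Take a layered NAND circuit with input layer $V_0$ and further layers $V_1,\dots,V_\ell$, where $\ell$ is logarithmic and each gate has at least one input.
The states are the nodes of the circuit.
A state in $V_j$ sees itself, its inputs, and all of $V_0\cup\dots\cup V_{j-2}$.
Let $c_j$ be true on $V_0\cup\dots\cup V_{j-1}$.
Let the variable $\psi_0$ be true at the input nodes with value $1$, and at those gates in $V_1$ whose inputs all have value $1$.
Put $\psi_j=\psi_{j-1}\eq(\psi_{j-1}\eq c_j)$. These formulas have polynomial size.

We show by induction that $\psi_j$ is true on $V_0\cup\dots\cup V_{j-1}$, that on $V_j$ it gives the values of the nodes, and that it is true at $w\in V_{j+1}$ if and only if it is true at all inputs of $w$.
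This holds for $j=0$.
For $j\ge1$ let $x=\sem{\psi_{j-1}}$ and $y=\sem{\psi_{j-1}\eq c_j}$.
Where $c_j$ is true, $x$ and $y$ agree, so $\psi_j$ is true.
Let $v\in V_j$.
If all inputs of $v$ have value $1$, then $v\in x\setminus y$, and $\psi_j$ is false at $v$.
Otherwise some input of $v$, and hence $v$, lies outside both $x$ and $y$. Then $\psi_j$ is true at $v$.
Finally, if $\psi_j$ is true at all inputs of $w\in V_{j+1}$, then these inputs and $w$ lie outside both $x$ and $y$, so $\psi_j$ is true at $w$.
The converse holds since $\sem{\psi_j}$ is an upset.
\end{proof}

\section{Upper bounds}\label{sec:upper}

The results of this section do not assume $\wedge\in B$.
Subformulas are understood as occurrences, and $\mu(v)$ denotes the number of end states that $v$ sees.

\subsection{Stationary fragments}

\begin{thm}\label{thm:stat}
If $B$ is stationary, then \mc{B} is in $\AC^1$.
\end{thm}

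\begin{proof}
We show that an operator acts on each state separately, once upsets are encoded suitably.
Let $F$ be an operator of a slot of $B$, and let $T$ be an upset with $T=\hat T$.
For inner $u\in T$ let $T_u=T\setminus\dn u$.
Call $u$ \emph{direct} if $u\in F(T)\setminus F(T_u)$, \emph{inverted} if $u\in F(T_u)\setminus F(T)$, and \emph{sensitive} in both cases.
For every state $v$ let
\[ x^v=T\setminus\dn\{u>v\mid u\text{ is inverted}\}. \]
Define $g_v\colon\{0,1\}\to\{0,1\}$ to be the identity if $v$ is direct, and negation if $v$ is inverted.
If $v$ is not sensitive, $g_v$ is the constant truth value of $v\in F(x^v)$.

\begin{claim}\label{cl:stat}
Let $x\approx T$ and $\Up v\subseteq F(x)$.
Then $g_v$ maps the truth value of $v\in x$ to that of $v\in F(x)$. If $v$ is sensitive, then $\Up v\subseteq x$.
\end{claim}

\begin{cproof}
Let $v$ be sensitive.
The sets $F(T)$ and $F(T_v)$ agree on $\Up v$ and one of them contains $v$. So both contain $\Up v$.
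Hence $v$ is maximal in $F(x)\sd F(y)$ for one $y\in\{T,T_v\}$, and by stationarity it is maximal in $x\sd y$.
This means that on $\up v$ the set $x$ coincides with the other one of $T$ and $T_v$. Both assertions follow by locality.

Let $v$ not be sensitive, and suppose that $F(x)$ and $F(x^v)$ differ at $v$.
Take $u\ge v$ maximal in $F(x)\sd F(x^v)$.
By stationarity $u$ is maximal in $x\sd x^v$.
So $u$ is inner, and on $\up u$ the sets $x$ and $x^v$ coincide with $T$ and $T_u$ in some order.
By locality $u$ is sensitive. Hence $u>v$ and $u\in F(x)$.
The first part of the proof shows that $u\in x$ if and only if $u$ is direct.
If $u$ is inverted, it therefore lies in neither $x$ nor $x^v$, a contradiction.
If $u$ is direct, then $u\in T\setminus x^v$, so $u$ sees an inverted state $u'>v$. We have $u'\ne u$ and $u'\notin x^v$, which contradicts $\Up u\subseteq x^v$.
\end{cproof}

A \emph{code} of an upset $x$ is a vector $\beta\in\{0,1\}^P$ such that $\beta(v)$ is the truth value of $v\in x$ for all $v$ with $\Up v\subseteq x$.
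Then $w\in x$ if and only if $\beta$ is $1$ throughout $\up w$.
By Claim~\ref{cl:stat}, if $\beta$ is a code of $x\approx T$, then $(g_v(\beta(v)))_v$ is a code of $F(x)$.

We now use parallel tree contraction~\cite{MR85}, which was applied to temporal formulas in~\cite{KF12}.
It evaluates a term in logarithmically many rounds, using three operations.
A node whose children are all evaluated is evaluated. A node with exactly one unevaluated child is replaced by a unary map. Unary maps are composed and applied.
We take codes as values and vectors $(g_v)_v$ as unary maps, where $T=\widehat{\sem{\psi}}$ for the unevaluated child $\psi$.
Decoding is in $\AC^0$. So is the computation of $(g_v)_v$, which needs only evaluations of a fixed connective.
Composition and application are done state by state.
Hence every round is in $\AC^0$.
\end{proof}

\subsection{Conjunctive fragments}

A conjunctive connective may need two refutations of the same argument, but only at states without a common successor.
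This bounds the size of refutations, in the same way as for the multiplicatively disjoint circuits of~\cite{MP08}.

\begin{thm}\label{thm:conj}
If $B$ is conjunctive, then \mc{B} is in \LOGCFL.
\end{thm}

\begin{proof}
Let $\psi=f(\psi_1,\dots,\psi_k)$ and $T_j=\widehat{\sem{\psi_j}}$.

\begin{claim}
We have $v\notin\sem{\psi}$ if and only if there are sets $U_j\subseteq\up v\setminus\sem{\psi_j}$ of at most $2^k$ inner states each, such that no two states of the same $U_j$ see a common end state, and
\begin{equation}\label{eq:refute}
v\notin f(T_1\setminus\dn U_1,\dots,T_k\setminus\dn U_k).
\end{equation}
\end{claim}

\begin{cproof}
If such sets exist, then $\sem{\psi_j}\subseteq T_j\setminus\dn U_j$, and both sides have the same end states. So $v\notin\sem{\psi}$ by monotonicity.

Conversely, if $v\notin\sem{\psi}$, then \eqref{eq:refute} holds for $U_j=\up v\cap\partial\sem{\psi_j}$ by locality.
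Remove states from these sets as long as \eqref{eq:refute} stays true.
Suppose that two different states $u,u'\in U_j$ see end states of the same type.
Then $y=T_j\setminus\dn(U_j\setminus\{u\})$ and $y'=T_j\setminus\dn(U_j\setminus\{u'\})$ are linked, and $y\cap y'=T_j\setminus\dn U_j$.
Let $F$ be the operator of slot $j$ with the other arguments as in~\eqref{eq:refute}.
By minimality $v\in F(y)\cap F(y')=F(y\cap y')$, a contradiction.
As there are at most $2^k$ types, the sets $U_j$ are as required.
\end{cproof}

An alternating logspace machine verifies $v\notin\sem{\psi}$ as follows.
It guesses the sets $U_j$, checks their disjointness condition and~\eqref{eq:refute} deterministically, and universally verifies $u\notin\sem{\psi_j}$ for all $j$ and all $u\in U_j$.
Variables are looked up in the model.
Since $\sum_{u\in U_j}\mu(u)\le\mu(v)$, induction shows that an accepting tree contains at most $\mu(v)\cdot|\psi|$ such calls.
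So the complement of \mc{B} is in \LOGCFL, and hence \mc{B} is, too.
\end{proof}

\subsection{Disjunctive fragments}

Here we verify truth instead of falsity.
The difficulty is that we must find out which states a connective inspects before we know the value of its argument.
For this we use the following form of Pitts' theorem~\cite{Pit92}.
This semantic reading is due to Ghilardi and Zawadowski~\cite{GZ95} and Visser~\cite{Vis96}; a derivation is included in Appendix~\ref{app:pitts}.

\begin{lem}\label{lem:pitts}
For every formula $\theta$ and variable $x$ there is a formula $\forall x\,\theta$ in the other variables of $\theta$ such that, for every model on a frame $P$, the following are equivalent.
\begin{enumerate}
\item $\forall x\,\theta$ is true throughout $P$.
\item For every frame $P'$, p-morphism $\pi\colon P'\to P$, and upset $y$ of $P'$, the formula $\theta$ is true throughout $P'$ if $x$ has the value $y$ and the other variables are pulled back along $\pi$.
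\end{enumerate}
\end{lem}

\begin{thm}\label{thm:disj}
If $B$ is disjunctive, then \mc{B} is in $\AC^2$.
\end{thm}

\begin{proof}
Let $K\ge1$ bound the arities in $B$, and let $\varepsilon=2^{-K}$.
Put $n_0=1$ and $n_{j+1}=\lceil n_j/(1-\varepsilon)\rceil$.
The \emph{band} of an inner state $v$ is the number $j$ with $n_j\le\mu(v)<n_{j+1}$.
Bands do not increase when we go upwards, and states $u,v$ in the same band satisfy $\mu(u)>(1-\varepsilon)\mu(v)$.
For a subformula $\psi$ and an inner state $v$, the \emph{level} of the pair $(\psi,v)$ is the band of $v$ plus $\lfloor\log_2|\psi|\rfloor$.
There are logarithmically many levels.
In round $\ell$ we decide $v\in\sem{\psi}$ for all pairs of level $\ell$.
It suffices to show that this can be done in $\NL\subseteq\AC^1$, given the results of the earlier rounds.

Let $(\psi,v)$ have level $\ell$, where $\psi=f(\psi_1,\dots,\psi_k)$ and $k\ge1$. Let $\psi^*$ be the first argument of maximal size.
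Let $W$ be the set of inner states of $\up v$ that lie in the band of $v$.
The other arguments have size at most $|\psi|/2$, so their values on $\up v$ are known.
They determine an operator $F$ on the frame $\up v$ for the slot of $\psi^*$.
The value of $\psi^*$ on $\up v\setminus W$ is known as well.
Let $X$ be the set of upsets of $\up v$ that agree with $\sem{\psi^*}$ outside $W$.
It consists of the upsets between a least element $L$ and a greatest element $T$, and both are computable in logarithmic space.

Some type $\tau$ is shared by at least $\varepsilon\mu(v)$ of the end states above $v$.
Every $u\in W$ sees one of them, since $\mu(u)>(1-\varepsilon)\mu(v)$.
So any two members of $X$ are linked.
Let
\[ Z=\{y\in X\mid v\in\partial F(y)\}. \]
By (D1), $Z$ is closed under unions.
If $Z\ne\emptyset$, let $z$ be its greatest element, and let $C\subseteq W$ be the set of maximal elements of $T\setminus z$.

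\begin{claim}\label{cl:clause}
Let $Z\neq\emptyset$ and $y\in X$.
If $v\in F(y)$, then $C\cap y\ne\emptyset$.
If $v\in\partial F(y)$, then $C\subseteq\partial y$.
\end{claim}

\begin{cproof}
If $C\cap y=\emptyset$, then $y\subseteq z$, and $v\notin F(y)$ by monotonicity.

Now let $y\in Z$ and $u\in C$.
The upset $y'=z\cup\{u\}$ lies in $X\setminus Z$. As $\Up v\subseteq F(z)\subseteq F(y')$, this means $v\in F(y')$.
By (D2) we get $v\in F(y\cup(y'\cap\partial y))$.
So $y\cup(y'\cap\partial y)$ is not contained in $z$. Since $y\subseteq z$, it follows that $u\in\partial y$.
\end{cproof}

\begin{claim}\label{cl:compute}
In logarithmic space one can decide whether $Z\ne\emptyset$, and if so compute $z$ and $C$.
\end{claim}

\begin{cproof}
Let $x$ be the variable of $f$ in the slot of $\psi^*$, and with new variables $q,l,h$ let
\[ \theta=\bigl((q\eq f)\wedge(l\to x)\wedge(x\to h)\bigr)\to q. \]
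For $u\in T$ consider the model on $\up v$ in which $q$, $l$, $h$ have the values $\Up v$, $L\cup\up u$, $T$, and the other variables of $f$ have the values of the parameters of $F$.
Let $z^*$ be the set of all $u\in T$ for which $\forall x\,\theta$ is false at $v$ in this model.
The formula $\forall x\,\theta$ depends only on the slot, so $z^*$ is computable in logarithmic space.
We show that $Z\neq\emptyset$ implies $z^*=z$. Then it suffices to test whether $z^*\in Z$.

If $u\in z$, the value $z$ for $x$ makes $\theta$ false at $v$. So $u\in z^*$ by Lemma~\ref{lem:pitts}.

Let $u\in z^*$. By Lemma~\ref{lem:pitts} there are $\pi\colon P'\to\up v$, an upset $y$, and a state $v'$ at which the premise of $\theta$ is true and $q$ is false.
Choose $v'$ maximal with this property, and restrict $P'$ to $\up v'$.
Then $\pi(v')=v$ and $\pi^{-1}(\Up v)=\Up v'$.
Let $F'$ be the operator on $P'$ with the pulled back parameters.
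The premise of $\theta$ gives
\[ F'(y)=\Up v'\qquad\text{and}\qquad \pi^{-1}(L\cup\up u)\subseteq y\subseteq\pi^{-1}(T). \]
Also $F'(\pi^{-1}(z))=\pi^{-1}(F(z))=\Up v'$.
The sets $y$ and $\pi^{-1}(z)$ differ only at states that are mapped into $W$. Such states are inner and see an end state of type $\tau$. So the two sets are linked.
By (D1) we obtain $v'\notin F'(y\cup\pi^{-1}(z))$.
This union contains $\pi^{-1}(z\cup\up u)$, so $v\notin F(z\cup\up u)$ by monotonicity and pullback.
Hence $z\cup\up u\in Z$, and $u\in z$.
\end{cproof}

Define a directed graph on the pairs of level at most $\ell$.
A pair $(\psi,v)$ as above is a \emph{goal} if $Z=\emptyset$. Otherwise it has edges to the pairs $(\psi^*,u)$ with $u\in C$.
The remaining pairs have a smaller level, or their formula has no arguments. Their truth values are known. They have no outgoing edges, and they are goals if they are true.
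By Claim~\ref{cl:compute} this graph is computable in logarithmic space.

Claim~\ref{cl:clause}, applied to $y=\sem{\psi^*}\cap\up v$, gives the following by induction on $\psi$.
If $v\in\sem{\psi}$, then a goal is reachable from $(\psi,v)$. If $v\in\partial\sem{\psi}$, then no goal is reachable from $(\psi,v)$.
Consequently, for a pair of level $\ell$, we have $v\in\sem{\psi}$ if and only if
\begin{itemize}
\item $\psi$ is true on $\up v\setminus W$, which is known from the earlier rounds and the end states, and
\item for every $u\in W$ a goal is reachable from $(\psi,u)$.
\end{itemize}
Indeed, if the first condition holds and $v\notin\sem{\psi}$, then a maximal state of $\up v\setminus\sem{\psi}$ lies in $W\cap\partial\sem{\psi}$ and violates the second condition.
Both conditions can be checked in \NL.
\end{proof}

\section{Conclusion}\label{sec:concl}

The lower and upper bounds together give the dichotomy.

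\begin{thm}\label{thm:main}
Let $B$ be a finite set of intuitionistic connectives with $\wedge\in B$.
If $B$ is stationary, conjunctive, or disjunctive, then \mc{B} is in $\AC^2$. Otherwise \mc{B} is \PP-complete.
It is decidable, given $B$, which case applies.
\end{thm}

\begin{proof}
The upper bound comes from Theorems~\ref{thm:stat}, \ref{thm:conj}, and~\ref{thm:disj}, the hardness from Theorem~\ref{thm:hard}, and the decidability from Lemma~\ref{lem:decide}.
\end{proof}

For positive connectives the picture is sharper.

\begin{thm}\label{thm:tri}
Let $B$ be a finite set of positive connectives with $\wedge\in B$.
\begin{enumerate}
\item If $B$ is monotone, then \mc{B} is in $\NC^1$.
\item If $B$ is stationary and not monotone, then \mc{B} is $\AC^1$-complete.
\item If $B$ is neither monotone nor stationary, then \mc{B} is \PP-complete.
\end{enumerate}
The lower bounds also hold for models with a greatest state, that is, for Jankov's logic $\mathrm{KC}$.
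\end{thm}

\begin{proof}
For (1), consider $f(x_1,\dots,x_k)$ on a frame $\up v$, and add a greatest state $t$ at which all arguments are true.
Each $x_j$ with $v\notin x_j$ lies between $\{t\}$ and $\Up v$.
Replace all these arguments by $\{t\}$, or all of them by $\Up v$.
In both cases the model is a pullback of the chain $v<t$, so $f$ takes its classical value at $v$.
By monotonicity the same is true for the original arguments.
Hence every $B$-formula is evaluated classically at every state, and this is in $\NC^1$~\cite{Bus87}.

Part (2) follows from Theorems~\ref{thm:ac1hard} and~\ref{thm:stat}.
Part (3) follows from Theorem~\ref{thm:main}, since conjunctive and disjunctive sets are monotone.
For the last statement, add a greatest state to the models produced by the reductions.
\end{proof}

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
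connectives & reason & model checking\\
\hline
$\{\wedge,\vee\}$ & positive and monotone & in $\NC^1$\\
$\{\wedge,\vee,\neg,\ \neg y\to x\}$ & conjunctive & in \LOGCFL\\
$\{\eq\}$, $\{\wedge,\eq\}$, $\{\wedge,\eq,\neg\}$ & stationary, Theorem~\ref{thm:equiv} & $\AC^1$-complete\\
$\wedge$ and Example~\ref{ex:basic}(4) & disjunctive & in $\AC^2$\\
$\{\wedge,\to\}$, $\{\wedge,\vee,\eq\}$, $\{\wedge,\mathit{pl}\}$ & none of the three properties & \PP-complete\\
\hline
\end{tabular}
\caption{Examples for the classification. The connective $\mathit{pl}$ is Peirce's law.}
\label{fig:results}
\end{figure}

Our upper bounds hold for all $B$, but the hardness criterion does need conjunction, unless $\LOGCFL=\PP$.
Peirce's law $\mathit{pl}(x,c)=((x\to c)\to x)\to x$, used as a connective, shows this.

\begin{prop}
The set $\{\mathit{pl}\}$ is neither monotone nor stationary, and \mc{\{\wedge,\mathit{pl}\}} is \PP-complete. But \mc{\{\mathit{pl}\}} is in \LOGCFL.
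\end{prop}

\begin{proof}
Let $M(x)$ be the set of maximal states outside $x$. Then $M(y\to x)=y\cap M(x)$.
A state $v\in M(x)$ lies in $(x\to c)\to x$ if and only if it does not lie in $x\to c$, that is, if and only if $\Up v\not\subseteq c$. Hence
\[ M(\mathit{pl}(x,c))=\{v\in M(x)\mid v<u\text{ for some }u\in M(c)\}. \]
On the chain $v<u<m$ with $c=\{m\}$, the argument $\{m\}$ thus gives the value $\{v,u,m\}$, and the argument $\{u,m\}$ gives $\{u,m\}$.
So the first slot is neither monotone nor stationary, and Theorem~\ref{thm:tri} applies to $\{\wedge,\mathit{pl}\}$.

For a $\{\mathit{pl}\}$-formula $\varphi$, the displayed equation gives an alternating logspace algorithm for $v\in M(\sem{\varphi})$ that visits each subformula once.
Since $\varphi$ is false at $s$ if and only if $s$ sees such a state $v$, the problem is in \LOGCFL.
\end{proof}

We leave the classification of the fragments without conjunction open.
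For conjunctive and for disjunctive sets we have proved upper bounds only, and in particular we do not know whether $\AC^2$ can be replaced by $\AC^1$ in Theorem~\ref{thm:main}.
It is also natural to ask for corresponding classifications for Visser's logics $\mathrm{BPL}$ and $\mathrm{FPL}$, and for the modal companions studied in~\cite{MW12}.

\appendix

\section{Proof of Lemma~\ref{lem:pitts}}\label{app:pitts}

Pitts~\cite{Pit92} constructs a formula $\forall x\,\theta$ in the other variables of $\theta$ such that, for every formula $\delta$ without $x$, the formula $\delta\to\forall x\,\theta$ is valid in \IPC{} if and only if $\delta\to\theta$ is.

Given the model on $P$, take a new variable $q_A$ for every upset $A$ of $P$.
Let $\delta$ be the conjunction of the formulas
\begin{itemize}
\item $q_\emptyset\eq\bot$,
\item $q_{A\star A'}\eq(q_A\star q_{A'})$ for all upsets $A,A'$ and $\star\in\{\wedge,\vee,\to\}$, and
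\item $p\eq q_{\sem{p}}$ for all variables $p\neq x$ of $\theta$.
\end{itemize}
The formula $\delta$ is true throughout a model on a frame $P'$ if and only if $A\mapsto\sem{q_A}$ is a homomorphism between the Heyting algebras of upsets of $P$ and $P'$ that maps the value of each $p$ in $P$ to its value in $P'$.
For finite frames these homomorphisms are exactly the maps $\pi^{-1}$ for p-morphisms $\pi\colon P'\to P$ (see~\cite{CZ97}).
By the finite model property, $\delta\to\chi$ is valid if and only if $\chi$ is true throughout all such models.
For $\chi=\theta$ this is statement (2) of the lemma.
For $\chi=\forall x\,\theta$ it is statement (1), by pullback. \qed

\section{Verification of Example~\ref{ex:basic}(4)}\label{app:example}

The arguments $a,b,a',b'$ occur only under negation, so their slots have all four properties.
Let $F(x)=((x\to d)\to d')\wedge(d\to x)$. This operator is monotone.
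We check (D1) and (D2) at a state $v\in\partial F(x)$.

If $v\in d$, then $F(y)=y\cap d'$ on $\up v$ for all $y$, and both conditions hold as they do for conjunction.

Let $v\notin d$.
From $\Up v\subseteq F(x)$ we get $d\cap\up v\subseteq x$. So the second conjunct holds at $v$, and the first one fails at $v$ but nowhere in $\Up v$.
Hence $v\in(x\to d)$, and $x$ coincides with $d$ on $\up v$.
This determines $x$ on $\up v$, which gives (D1).
For (D2), let $x\subseteq x'$ be linked and $v\in F(x')$.
Then $x'\cap\up v\not\subseteq d$, and a maximal state of $(x'\setminus d)\cap\up v$ lies in $\partial x$.
So for $x''=x\cup(x'\cap\partial x)$ the antecedent $x''\to d$ is false at $v$. Together with $\Up v\subseteq F(x'')$ this gives $v\in F(x'')$.

Finally, take end states $e_1,e_2,e_3$, two incomparable states $u_1,u_2$ that both see $e_1$ and $e_2$ but not $e_3$, and a least state $v$.
Let $a=\{e_1\}$, $b=\{e_2\}$, $a'=\{e_1,e_2\}$, and $b'=\{e_3\}$.
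Then $d=\{e_1,e_2,e_3\}$ and $d'=\Up v$.
The upsets $d\cup\{u_1\}$ and $d\cup\{u_2\}$ are linked, and $F$ maps both to the whole frame, whereas $F(d)=\Up v$.
So the slot is neither conjunctive nor stationary. \qed

\end{document}
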